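\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\calR{\mathcal{R}}
\newcommand\pto{\rightrightarrows}

\begin{document}

\title{Confluence from Critical Pairs Closed in Either Direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of Huet, a left-linear term rewriting system is confluent if the inner reduct of each critical peak rewrites to the outer reduct in one parallel step. In 1991, L\'evy asked whether the closing step may go in the opposite direction, or in a direction that varies from peak to peak. The latter would mean that critical pair completion yields confluence without any termination argument (RTA Problem~13).

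  We prove that left-linear completion does yield confluence. More generally, critical peaks may be closed by parallel steps in either direction, at arbitrary positions and with duplicating rules, under one proviso: each term that a closing step copies must contain a variable, or a function symbol that occurs in no left-hand side below the root. In particular, all of L\'evy's questions have a positive answer for systems in which no constant is a proper subterm of a left-hand side. Whether the proviso can be dropped remains open.
\end{abstract}

\maketitle

\section{Introduction}

A terminating term rewriting system is confluent as soon as its critical pairs are joinable~\cite{kb70}. Without termination, one has to restrict the way in which they are joined. Write a critical peak as $t \leftarrow u \to s$, where $t$ comes from the inner redex and $s$ from the outer one. Huet~\cite{huet80} proved that a left-linear system is confluent if $t \pto s$ for all critical peaks, where $\pto$ denotes a parallel step.

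Problem~13 of the RTA list of open problems~\cite{djk91}, posed by L\'evy, asks whether confluence of a left-linear system also follows from any of the following conditions:
\begin{enumerate}[(L1)]
\item $s \pto t$ for all critical peaks;
\item $s \to^= t$ for all critical peaks;
\item $s \to^= t$ or $t \to^= s$ for each critical peak.
\end{enumerate}
In this paper, we study their common weakening: $s \pto t$ or $t \pto s$ for each critical peak.

\subsection{Motivation}

\subsubsection{Completion without Termination}
The problem singles out (L3) because of its consequence for completion. Suppose that we turn each critical pair into a rule, in whichever orientation gives a left-linear rule, and that we repeat this indefinitely. The limit satisfies (L3). If it is confluent, then this form of completion needs no reduction order.

\subsubsection{The Role of Duplication}
Huet's proof shows that a parallel step remains a parallel step when it is projected over another one. This argument breaks down for L\'evy's conditions. If an outer redex overlaps two redexes of a parallel step, then the hypothesis disposes of only one of them, and the other has to be contracted afterwards. So one parallel step turns into two. Counting single steps does not help either, since duplicating rules multiply them.

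We therefore replace parallel steps by a class of reductions of unbounded length: those that never inspect a subterm again after having copied it. When such a reduction is projected over a step, the copies of a redex that arise can be contracted at once and play no further part. What remains behaves like a linear system, and can be handled by counting symbols.

\subsection{Contributions \& Related Work}

\subsubsection{Contributions}
All systems below are left-linear. They may be infinite and non-terminating, and may have duplicating, erasing and collapsing rules.
\begin{enumerate}[(i)]
\item We give a confluence criterion in terms of a \emph{marking} of right-hand sides (Theorem~\ref{thm:marking}). Huet's theorem is the instance in which every root is marked.
\item We deduce that closing by parallel steps in either direction implies confluence, unless some closing step copies a ground term all of whose symbols occur below the roots of left-hand sides (Theorem~\ref{thm:main}).
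\item We show that (L1), (L2) and (L3) each imply confluence, with no restriction on the closing steps, if no constant is a proper subterm of a left-hand side (Corollary~\ref{cor:levy}).
\item We show that critical pair completion yields confluence without regard for termination (Theorem~\ref{thm:completion}).
\end{enumerate}
We do not settle (L1)--(L3) in the case excluded in (ii). Example~\ref{ex:limit} shows a system to which our method does not apply.

\subsubsection{Related Work}
The closest earlier results are two kinds of partial answer to L\'evy's problem. Oyamaguchi and Ohta~\cite{oo97,oo04} admit closing steps in the reverse direction, subject to conditions on their \emph{positions} relative to the overlap. Oyamaguchi and Hirokawa~\cite{oh14} and Hirokawa et al.~\cite{hnoo19} instead restrict the closing \emph{rules}. They reduce confluence to that of a subsystem which joins the critical pairs and whose duplicating rules terminate relative to the whole system. This covers (L3) when the closing rules are linear. Our results need neither kind of restriction. They contain the case of linear closing rules, and they complement the positional criteria, which do not restrict copying.

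Toyama~\cite{toyama88} and van Oostrom~\cite{oostrom97} extended Huet's theorem while keeping its direction for overlaps below the root. Other criteria place conditions on parallel or simultaneous critical pairs rather than ordinary ones~\cite{gramlich96,okui98,sh23}. Wirth~\cite{wirth} showed that closedness in the reverse direction does not suffice for conditional systems. Aoto and Toyama~\cite{at12} gave a completion procedure for non-terminating systems that relies on a terminating subsystem.

Two ingredients of our proof have well-known precursors. Transforming conversions so that a weight decreases is the method of Toyama and Oyamaguchi~\cite{to95}. Our weight extends the amount of overlap between two simultaneous reductions~\cite{huet80,oostrom97,hnoo19} to whole conversions, by means of the usual tracing of positions~\cite{terese}.

\subsection{Overview}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:markings} introduces markings. In Section~\ref{sec:threads}, we define admissible conversions and their weight. Section~\ref{sec:peaks} contains the main argument, which eliminates the peaks of an admissible conversion. In Section~\ref{sec:levy}, we apply it to L\'evy's conditions and to completion.

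\section{Preliminaries}
\label{sec:prelim}

We use the standard notions of first-order term rewriting~\cite{terese}. Terms are finite, and there are infinitely many variables. We write $\le$ for the prefix order on positions, $p \parallel q$ if $p$ and $q$ are incomparable, and $p \wedge q$ for their longest common prefix. In a rule $l \to r$, the term $l$ is not a variable and contains all variables of $r$. Throughout, $\calR$ is a left-linear term rewriting system.

\subsection{Steps \& Conversions}
A \emph{step} $\alpha\colon u[l\sigma]_p \to u[r\sigma]_p$ is given together with its position $p$ and its rule $l \to r$. It has two \emph{sides}, its source and its target. Its \emph{source pattern} consists of the positions $pq$ with $q$ a non-variable position of $l$. Its \emph{target pattern} is defined in the same way from $r$. The step \emph{copies} the term $x\sigma$ if the variable $x$ occurs more than once in $r$.

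A \emph{conversion} is a finite sequence of consecutive steps, each taken forwards or backwards. It is a \emph{reduction} if all steps are taken forwards. Its \emph{shape} is the list of the directions, positions and rules of its steps. A \emph{parallel step} $a \pto b$ is a possibly empty reduction whose steps are at pairwise incomparable positions.

\subsection{Critical Peaks}
Let $l \to r$ and $l' \to r'$ be variants of rules without common variables, let $o$ be a non-variable position of $l$, and let $\mu$ be a most general unifier of $l|_o$ and $l'$. Then
\[
  l\mu[r'\mu]_o \leftarrow l\mu \to r\mu
\]
is a \emph{critical peak}, and its two reducts form a \emph{critical pair}. We include the overlap of a rule with itself at the root, for which the two reducts are equal. A parallel step from either reduct to the other \emph{closes} the peak. Its individual steps are called \emph{closing steps}.

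We shall use two standard facts about left-linear systems.
\begin{enumerate}[(C1)]
\item The source of a critical peak is linear, and its non-variable positions are the union of the two source patterns. Hence, each function symbol below its root occurs below the root of some left-hand side.
\item Two steps from the same term whose source patterns intersect arise from the two steps of a critical peak by applying a substitution and adding a context.
\end{enumerate}

\section{Markings}
\label{sec:markings}

A marking specifies the parts of a contractum that later steps must leave alone. These parts have to include everything that the rule copies.

\begin{definition}[markings]
  A \emph{marking} $M$ of $\calR$ assigns to each rule $l \to r$ a set $M(l \to r)$ of positions of $r$ with the following property: if a variable occurs more than once in $r$, then each of its occurrences is at or below a position in $M(l \to r)$.
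  \begin{enumerate}[(i)]
  \item A variable of the rule is \emph{open} if it has an occurrence in $r$ that is not at or below a position in $M(l \to r)$.
  \item The \emph{marks} of a step $\alpha$ at $p$ with rule $l \to r$ are the positions $pm$ with $m \in M(l \to r)$. The \emph{marked region} $K(\alpha)$ is the set of positions at or below a mark of $\alpha$.
  \end{enumerate}
\end{definition}

An open variable occurs exactly once on each side of its rule. Any other variable is erased or has all its occurrences in the marked region.

\begin{definition}[compatibility]
  A marking is \emph{compatible} if the two steps of every critical peak can be named $\alpha\colon u \to a$ and $\beta\colon u \to b$, in one order or the other, such that there is a parallel step $a \pto b$ all of whose marks lie in $K(\beta)$.
\end{definition}

\begin{example}
  \label{ex:huet}
  Mark the root of every right-hand side. The marked region of the outer step of a critical peak is then the entire outer reduct. Hence, this marking is compatible whenever $\calR$ satisfies Huet's condition.
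\end{example}

For closing steps in the reverse direction, the marks have to stay inside the inner contractum. We achieve this with the help of symbols that can be repeated in a reduct only if the step itself repeats them.

\begin{definition}[tracers]
  A \emph{tracer} is a variable, or a function symbol that does not occur below the root of any left-hand side of $\calR$. The \emph{tracer marking} assigns to $l \to r$ the set of all $q \wedge q'$ such that $q \parallel q'$ and $r$ has the same tracer at $q$ and $q'$.
\end{definition}

This is a marking, since two occurrences of a variable are incomparable.

\begin{lemma}[repeated tracers]
  \label{lem:tracer}
  Let $\beta\colon u \to b$ be either step of a critical peak. If $b$ has the same tracer at positions $c \parallel c'$, then $c \wedge c'$ is a mark of $\beta$ in the tracer marking.
\end{lemma}
\begin{proof}
  Let $\beta$ have position $p$, rule $l \to r$ and substitution $\mu$.

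  Suppose that the tracer is a function symbol. By (C1), it does not occur below the root of $u$. Neither $c$ nor $c'$ is the root, and every non-root symbol of $b$ outside the target pattern stems from a non-root position of $u$. Thus $c = pq$ and $c' = pq'$ for two incomparable occurrences $q,q'$ of the tracer in $r$.

  Suppose that the tracer is a variable $y$. By (C1), it occurs only once in $u$. As it occurs twice in $b$, this occurrence is at some position $d$ of $x\mu$ for a variable $x$ of $l$. Then $c = pqd$ and $c' = pq'd$ for two distinct occurrences $q,q'$ of $x$ in $r$.

  In both cases, $c \wedge c' = p(q \wedge q')$ is a mark of $\beta$.
\end{proof}

\begin{proposition}[compatibility of the tracer marking]
  \label{prop:tracer}
  Suppose that every critical peak is closed by a parallel step such that each term copied by a closing step contains a tracer. Then the tracer marking is compatible.
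\end{proposition}
\begin{proof}
  Let $a \pto b$ be such a parallel step, and let $\beta$ be the step of the peak with target $b$. Consider a mark $p(q \wedge q')$ of a closing step with position $p$, rule $l \to r$ and substitution $\sigma$. Then $b|_p = r\sigma$.

  If $r$ has a function symbol at $q$ and $q'$, then $b$ has this tracer at $pq$ and $pq'$. If $r$ has a variable $x$ there, then $x\sigma$ is copied and so has a tracer at some position $d$. In that case, $b$ has this tracer at $pqd$ and $pq'd$. Either way, $p(q \wedge q')$ is a mark of $\beta$ by Lemma~\ref{lem:tracer}.
\end{proof}

\section{Threads \& Admissible Conversions}
\label{sec:threads}

Fix a marking. We follow positions along a conversion in the usual manner, except that we stop following them when they enter a marked region. As a result, a position never splits into several.

\begin{definition}[crossing a step]
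  \label{def:cross}
  Let $\alpha$ be a step at $p$, and let $c$ be a position of one of its sides. When $c$ \emph{crosses} $\alpha$ from that side, one of the following happens.
  \begin{enumerate}[(i)]
  \item If $p \not\le c$, then $c$ \emph{passes} to the position $c$ of the other side.
  \item If $c$ is in the pattern of its side, or if that side is the target and $c \in K(\alpha)$, then $\alpha$ \emph{hits} $c$.
  \item Otherwise $c = pqd$, where $q$ is an occurrence of a variable $x$ on that side of the rule. If $x$ is open, then $c$ \emph{passes} to $pq'd$, where $q'$ is the occurrence of $x$ on the other side of the rule. If $x$ is not open, then $c$ \emph{vanishes}.
  \end{enumerate}
  We say that $\alpha$ \emph{disturbs} $c$ if it hits $c$ or if $c < p$.
\end{definition}

Passing is a partial bijection between the positions of the two sides, and it preserves the symbol at a position. Only positions of the source can vanish.

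\begin{definition}[threads]
  Let $c$ be a position of one of the terms of a conversion, and choose a direction, left or right. The \emph{thread} of $c$ crosses the successive steps in that direction until it is hit, vanishes or reaches the end of the conversion. The position $c$ is \emph{bound} in that direction if its thread is hit. It is \emph{idle} in that direction if its thread is never disturbed.
\end{definition}

For each side of a step in a conversion, the \emph{outward} direction is the one that leads away from that step.

\begin{definition}[admissibility, weight]
  A conversion is \emph{admissible} if every mark of every step, regarded as a position of the target of that step, is outward idle. The \emph{weight} of a conversion is the number of triples that consist of a step, one of its sides, and an outward bound position in the pattern of that side.
\end{definition}

\begin{lemma}[basic properties]
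  \label{lem:basic}
  \leavevmode
  \begin{enumerate}[\upshape(i)]
  \item Every position below an idle position is idle. In particular, in an admissible conversion, all positions of the target of a step $\alpha$ that lie in $K(\alpha)$ are outward idle.
  \item Admissibility and weight depend only on the shape of a conversion, and they are invariant under reading it from right to left. Every contiguous part of an admissible conversion is admissible.
  \item Every variable position of the first term of a reduction is idle to the right.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) An undisturbed position $c$ is incomparable with the position of the step or falls under Definition~\ref{def:cross}(iii). The same then holds for $cd$. Moreover, $cd$ vanishes if $c$ does, and passes to $c'd$ if $c$ passes to $c'$.

  (ii) Patterns, marks and the outcome of crossing a step are determined by its position and its rule. The other two claims are immediate.

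  (iii) A step cannot disturb a variable position of its source, and it can pass it only to a variable position of its target.
\end{proof}

An admissible conversion does not depend on the subterms at idle positions:

\begin{lemma}[abstraction]
  \label{lem:abstract}
  Let $C$ be an admissible conversion starting in $a$, and let $c_1,\dots,c_k$ be pairwise incomparable positions of $a$ that are idle to the right. Let $y_1,\dots,y_k$ be variables that do not occur in $C$, not necessarily distinct. Let $\theta$ be a substitution with domain $\{y_1,\dots,y_k\}$ such that $y_i\theta = a|_{c_i}$. Then there is a conversion $\widehat C$ of the same shape that starts in $a[y_1]_{c_1}\cdots[y_k]_{c_k}$ and satisfies $\widehat C\theta = C$.
\end{lemma}
\begin{proof}
  We use induction on the length of $C$. The empty case is trivial. Otherwise, let the first step $\alpha$ connect $a$ with $b$. Each $c_i$ is incomparable with the position of $\alpha$ or lies in the instance of a variable of its rule.

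  If $c_i$ passes to a position of $b$, we put $y_i$ at that position. If $c_i$ vanishes, then $\alpha$ is a forward step, and we put $y_i$ at all descendants of $c_i$ in $b$. These lie in $K(\alpha)$. Since left-hand sides are linear and open variables occur once on each side, the two modified terms are connected by a step with the direction, position and rule of $\alpha$.

  The modified positions of $b$ are pairwise incomparable. They are idle to the right, either by assumption or by Lemma~\ref{lem:basic}(i). Hence, the induction hypothesis applies to the rest of $C$.
\end{proof}

\section{Eliminating Peaks}
\label{sec:peaks}

In the following three lemmas, $C$ is an admissible conversion of the form
\[
  w \overset{C_1}{\longleftrightarrow} a
  \overset{\alpha}{\longleftarrow} u
  \overset{\beta}{\longrightarrow} b
  \overset{C_2}{\longleftrightarrow} v,
  \tag{$*$}
\]
where $\alpha$ is at position $p$ and $\beta$ is at position $q$. We say that $\beta$ is \emph{under the variable $x$ of $\alpha$} if $q \ge pi$, where $i$ is the position of $x$ in the left-hand side of the rule of $\alpha$. By Lemma~\ref{lem:basic}(ii), each of the three lemmas also holds with the roles of $\alpha$ and $\beta$ exchanged.

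\subsection{Peaks without Overlap}

\begin{lemma}[exchanging steps]
  \label{lem:swap}
  Suppose that $p \parallel q$, or that $\beta$ is under an open variable of $\alpha$. Then the peak can be replaced by two steps $a \overset{\beta'}{\longrightarrow} e \overset{\alpha'}{\longleftarrow} b$ such that the resulting conversion is admissible and has the same weight as $C$.
\end{lemma}
\begin{proof}
  If $p \parallel q$, then the two steps act on disjoint subtrees, and their order is irrelevant to all threads.

  Otherwise, let the open variable occur at $i$ on the left and at $j$ on the right of the rule of $\alpha$, and let $q = pid$. Let $\beta'$ apply the rule of $\beta$ at $pjd$, and let $\alpha'$ apply the rule of $\alpha$ at $p$.

  Both $\alpha$ and $\alpha'$ translate positions $pid'$ into $pjd'$ and back, without disturbing them. This translation turns crossing $\beta$ into crossing $\beta'$. Every other position crosses $\alpha$ and $\alpha'$ in the same way, is never passed into these subtrees, and passes $\beta$ or $\beta'$ unchanged. Such a position is disturbed by $\beta$ or $\beta'$ only if it lies strictly above $pi$ or $pj$, respectively, and then its thread is also disturbed by $\alpha$ and by $\alpha'$. Hence, a thread that enters at $a$ or $b$ is hit, is disturbed, vanishes or leaves at a given position in the new conversion exactly if it does so in $C$.

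  It remains to consider the patterns and marks of $\alpha'$ and $\beta'$. Their outward threads reach $a$ or $b$ without being hit, and they do so at the same positions as the corresponding threads of $\alpha$ and $\beta$. The marks are not disturbed on the way. Indeed, those of $\alpha'$ are incomparable with $pj$ because the variable is open, and those of $\beta'$ lie at or below $pj$.
\end{proof}

\begin{lemma}[deleting a step]
  \label{lem:delete}
  Suppose that $\beta$ is under a variable of $\alpha$ that is not open. Let $C'$ be any conversion whose shape is that of $C$ with $\beta$ deleted. Then $C'$ is admissible, and its weight is at most that of $C$.
\end{lemma}
\begin{proof}
  Let the variable occur at $i$ in the left-hand side, and let $X$ be the set of positions at or below $pi$. Positions outside $X$ pass $\beta$ unchanged in both directions.

  A thread that leaves $\alpha$ to the right is outside $X$, whether it starts in the source pattern of $\alpha$ or has passed $\alpha$. A thread that comes from $C_2$ and arrives in $X$ vanishes in $C'$ when it crosses $\alpha$, without being disturbed. Hence, the outward thread of each pattern position and each mark in $C'$ follows the corresponding thread in $C$, except that it skips $\beta$ and may vanish earlier. So it is hit or disturbed only if this is the case in $C$.
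\end{proof}

\subsection{Peaks with Overlap}

\begin{lemma}[closing an overlap]
  \label{lem:overlap}
  Suppose that the marking is compatible and that the source patterns of $\alpha$ and $\beta$ intersect. Then there is an admissible conversion from $w$ to $v$ of smaller weight than $C$.
\end{lemma}
\begin{proof}
  By (C2), the peak is an instance of a critical peak $a_0 \leftarrow u_0 \to b_0$, placed at some position $o$. Either step may be the outer one. By symmetry, we may therefore assume that compatibility provides a parallel step $a_0 \pto b_0$. Let $D\colon a \pto b$ be its instance at $o$. All marks of $D$ lie in $K(\beta)$. We claim that $C' = C_1 D\, C_2$ is as required.

  Let $N_a$ be the set of positions $oc$ with $c$ a non-variable position of $a_0$, and define $N_b$ from $b_0$ in the same way.

  \emph{Threads that cross the peak.} Consider a position $c$ of $a$ and its thread to the right. We show that
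  \begin{quote}
    if $c$ is not bound in $C$, then it is not bound in $C'$, and if $c$ is idle in $C$, then it is idle in $C'$. \hfill $(\dagger)$
  \end{quote}
  There are three cases.
  \begin{enumerate}[(a)]
  \item Let $o \not\le c$. Then $c$ passes unchanged through both the peak and $D$. It is disturbed by $D$ only if $c < o$, in which case it is also disturbed by the peak.
  \item Let $c \in N_a \cup K(\alpha)$. Then either $\alpha$ hits $c$, or $c$ passes to a position that is a non-variable position of $u_0$ (placed at $o$) outside the source pattern of $\alpha$. By (C1), that position is in the source pattern of $\beta$. So $c$ is bound in $C$, and there is nothing to show.
  \item In the remaining case, $c \notin K(\alpha)$ and $c = ojd$, where $j$ is an occurrence of a variable $y$ in $a_0$. In $C$, the thread passes $\alpha$ and arrives in the instance of the only occurrence of $y$ in $u_0$. It then either passes $\beta$ to $oj'd$, where $j'$ is the only occurrence of $y$ in $b_0$, or it vanishes. If it vanishes, then $oj' \in K(\beta)$ for all occurrences $j'$ of $y$ in $b_0$.

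    The steps of $D$ are instances of steps between $a_0$ and $b_0$, so they do not disturb the thread. In $C'$, it therefore vanishes or arrives at $oj'd$ for some occurrence $j'$ of $y$ in $b_0$. In the latter case, it either continues as in $C$ or lies in $K(\beta)$, where it is idle in $C_2$ by Lemma~\ref{lem:basic}(i).
  \end{enumerate}
  The same argument proves $(\dagger)$ for the thread of a position $c$ of $b$ to the left. Only one point has to be added in case~(c). The thread now crosses the steps of $D$ from their targets, so it could be hit in one of their marked regions. But these regions are contained in $K(\beta)$, and $c \notin K(\beta)$ in that case.

  \emph{Admissibility.} By $(\dagger)$, the marks of the steps of $C_1$ and $C_2$ remain outward idle. A mark of a step of $D$ is incomparable with the positions of the other steps of $D$. Since it lies in $K(\beta)$, it is also idle in $C_2$. Hence, $C'$ is admissible.

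  \emph{Weight.} By $(\dagger)$, the steps of $C_1$ and $C_2$ contribute no more to the weight of $C'$ than to that of $C$. Let $n_a$ be the number of positions in $N_a$ that are bound to the left in $C_1$. Let $n_b$ be the number of positions in $N_b$ that are bound to the right in $C_2$.

  The source patterns of the steps of $D$ are disjoint subsets of $N_a$, and their target patterns are disjoint subsets of $N_b$. Each of these patterns passes the other steps of $D$ unchanged. Hence, $D$ contributes at most $n_a + n_b$ to the weight of $C'$.

  Now consider the contribution of $\alpha$ and $\beta$ to the weight of $C$. A position $c$ counted by $n_a$ is not in $K(\alpha)$, by Lemma~\ref{lem:basic}(i). As in case~(b), it is therefore in the target pattern of $\alpha$, or it passes to a position in the source pattern of $\beta$ whose outward thread passes back to $c$. This gives $n_a$ distinct triples that belong to the target of $\alpha$ or the source of $\beta$. Symmetrically, we obtain $n_b$ triples that belong to the target of $\beta$ or the source of $\alpha$. Finally, a position common to both source patterns is outward bound for each of the two steps, because the other step hits it at once. These two triples have not been counted yet. Hence, $\alpha$ and $\beta$ contribute at least $n_a + n_b + 2$.
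\end{proof}

\subsection{Confluence}

\begin{proposition}[admissible valleys]
  \label{prop:valley}
  Let the marking be compatible, and let $C$ be an admissible conversion from $w$ to $v$. Then there are a term $z$, an admissible reduction $w \to^* z$ and a reduction $v \to^* z$.
\end{proposition}
\begin{proof}
  An \emph{inversion} is a pair consisting of a backward step and a forward step somewhere to its right. We use induction on the weight, the length and the number of inversions of $C$, ordered lexicographically.

  If $C$ has no peak, then it has the form $w \to^* z \leftarrow^* v$, and its first part is admissible by Lemma~\ref{lem:basic}(ii). Otherwise, write $C$ as in $(*)$.

  If the two source patterns intersect, Lemma~\ref{lem:overlap} decreases the weight. If $p \parallel q$, or if one step is under an open variable of the other, Lemma~\ref{lem:swap} removes one inversion and preserves weight and length. In these cases, the induction hypothesis gives the claim. Two cases remain.

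  \emph{Case 1: $\alpha$ is under a variable of $\beta$ that is not open.} The descendants of $p$ in $b$ lie in $K(\beta)$, so they are idle in $C_2$. Using Lemma~\ref{lem:abstract}, we replace all of them by one fresh variable $y$. This gives a conversion $\widehat C_2$ from a term $\widehat b$ to a term $\widehat v$ with $\widehat v\{y \mapsto u|_p\} = v$.

  Let $\tau = \{y \mapsto a|_p\}$. By left-linearity, the rule of $\beta$ rewrites $a$ at $q$ to $\widehat b\tau$. Then $C_1$, this step and $\widehat C_2\tau$ form a conversion from $w$ to $\widehat v\tau$, whose shape is that of $C$ with $\alpha$ deleted. By Lemma~\ref{lem:delete}, the induction hypothesis applies to it. Since $u|_p \to a|_p$, we have $v \to^* \widehat v\tau$, and the claim follows.

  \emph{Case 2: $\beta$ is under a variable of $\alpha$ that is not open.} Here the copies of $\beta$ become part of the reduction from $w$, so we must also ensure that their marks are idle.

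  We first apply Lemma~\ref{lem:abstract} to $C_2$ and the minimal marks of $\beta$, using distinct fresh variables. This gives a substitution $\theta$ and a conversion $\widehat C_2$ from $u[e]_q$ to $\widehat v$, where $e\theta = b|_q$ and $\widehat v\theta = v$. The term $u[e]_q$ has a variable at each minimal mark of $\beta$.

  Next, the descendants of $q$ in $a$ lie in $K(\alpha)$. We apply Lemma~\ref{lem:abstract} to $C_1$, read from right to left, and replace all of them by a further fresh variable $y$. This gives a conversion $\widehat C_1$ from $\widehat w$ to $\widehat a$ with $\widehat w\{y \mapsto u|_q\} = w$.

  Let $\tau = \{y \mapsto e\}$. By left-linearity, the rule of $\alpha$ rewrites $u[e]_q$ at $p$ to $\widehat a\tau$. Hence, we have a conversion
  \[
    \widehat w\tau \overset{\widehat C_1\tau}{\longleftrightarrow} \widehat a\tau
    \longleftarrow u[e]_q
    \overset{\widehat C_2}{\longleftrightarrow} \widehat v
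  \]
  whose shape is that of $C$ with $\beta$ deleted. By Lemma~\ref{lem:delete} and the induction hypothesis, there are an admissible reduction $E\colon \widehat w\tau \to^* \widehat z$ and a reduction $\widehat v \to^* \widehat z$. Put $z = \widehat z\theta$. Then $v \to^* z$, and
  \[
    w = \widehat w\{y \mapsto u|_q\}
    \;\pto\; \widehat w\{y \mapsto b|_q\} = \widehat w\tau\theta
    \;\to^*\; z,
  \]
  where the parallel step applies the rule of $\beta$ at each occurrence of $y$ in $\widehat w$, and the remaining part is $E\theta$.

  This reduction is admissible. Indeed, $E\theta$ has the shape of $E$. A minimal mark of one of the initial steps is incomparable with the positions of the other initial steps. It is also a variable position of $\widehat w\tau$. By Lemma~\ref{lem:basic}(iii), it is idle in $E$ and hence in $E\theta$. The remaining marks are idle by Lemma~\ref{lem:basic}(i).
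\end{proof}

\begin{theorem}[confluence by marking]
  \label{thm:marking}
  Every left-linear term rewriting system that has a compatible marking is confluent.
\end{theorem}
\begin{proof}
  It suffices to show that $v$ and $u_n$ are joinable whenever $v \leftarrow u_0 \to u_1 \to \dots \to u_n$. By induction on $i$, we construct admissible reductions $u_i \to^* z_i$ such that $v \to^* z_i$.

  For $i = 0$, take the single step $u_0 \to v$, which is admissible. Given the reduction for $i$, consider the conversion $u_{i+1} \leftarrow u_i \to^* z_i$. The outward threads of the marks of its first step cross no step at all. Those of all other marks run to the right and are unchanged. So this conversion is admissible. Proposition~\ref{prop:valley} yields an admissible reduction $u_{i+1} \to^* z_{i+1}$ with $z_i \to^* z_{i+1}$.
\end{proof}

By Example~\ref{ex:huet}, Theorem~\ref{thm:marking} contains Huet's theorem. For a finite system its hypothesis is decidable, since there are only finitely many markings, critical peaks and closing parallel steps.

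\section{L\'evy's Conditions \& Completion}
\label{sec:levy}

\subsection{Closing in Either Direction}

\begin{theorem}[closing in either direction]
  \label{thm:main}
  Let $\calR$ be left-linear. Suppose that for each critical peak $t \leftarrow u \to s$ there is a parallel step $s \pto t$ or $t \pto s$ with the following property: every term copied by one of its steps contains a variable, or a function symbol that does not occur below the root of any left-hand side. Then $\calR$ is confluent.
\end{theorem}
\begin{proof}
  Combine Proposition~\ref{prop:tracer} and Theorem~\ref{thm:marking}.
\end{proof}

The proviso concerns only the steps that close the critical pairs themselves. In any other reduction, the same rules may copy arbitrary terms. In particular, the proviso holds whenever no constant occurs twice in the target of a closing parallel step. For the following class of systems, it is always satisfied.

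\begin{corollary}[no constants inside left-hand sides]
  \label{cor:levy}
  Let $\calR$ be left-linear, and suppose that no constant is a proper subterm of a left-hand side. If $s \pto t$ or $t \pto s$ for each critical peak $t \leftarrow u \to s$, then $\calR$ is confluent. In particular, each of {\upshape(L1)}, {\upshape(L2)} and {\upshape(L3)} implies that $\calR$ is confluent.
\end{corollary}
\begin{proof}
  Every term contains a variable or a constant, and here all constants are tracers.
\end{proof}

\begin{example}
  Consider the system
  \begin{align*}
    \rho_1&\colon g(x) \to k(x,x) &
    \rho_5&\colon f(k(x,x'),g(y)) \to f(g(x),k(y,y))\\
    \rho_2&\colon f(g(x),g(y)) \to h(x,y) &
    \rho_6&\colon f(k(x,x'),k(y,y')) \to f(g(x),k(y,y'))\\
    \rho_3&\colon h(x,y) \to f(k(x,x),g(y)) &
    \rho_7&\colon c \to h(c,c)\\
    \rho_4&\colon h(x,y) \to f(g(x),k(y,y))
  \end{align*}
  Up to symmetry, it has four non-trivial critical peaks. The two overlaps of $\rho_1$ with $\rho_2$ are closed from the outer to the inner reduct, by $\rho_3$ and $\rho_4$. The root overlap of $\rho_3$ and $\rho_4$ is closed by $\rho_5$. The overlap of $\rho_1$ with $\rho_5$ is closed from the inner to the outer reduct by $\rho_6$. Hence, the system is confluent by Corollary~\ref{cor:levy}.

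  The root overlap is closed in one direction only, so neither Huet's condition nor (L1) holds. Moreover, the first two peaks cannot be joined without $\rho_3$ or $\rho_4$. Both of these rules are duplicating, and neither terminates relative to $\rho_7$.
\end{example}

\subsection{Completion}

A critical pair that is adopted as a rule closes its own peak, and in doing so it copies only variables. Completion therefore meets the proviso of Theorem~\ref{thm:main} by construction.

\begin{definition}[completion sequences]
  A \emph{completion sequence} is a sequence $\calR_0 \subseteq \calR_1 \subseteq \cdots$ of left-linear systems such that each rule of $\calR_{i+1} \setminus \calR_i$ is a critical pair of $\calR_i$, in either orientation. It is \emph{fair} if, for each critical peak $t \leftarrow u \to s$ of each $\calR_i$, there is some $j$ such that
  \begin{enumerate}[(a)]
  \item $s \to t$ or $t \to s$ is a variant of a rule of $\calR_j$, or
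  \item the peak is closed by a parallel step of $\calR_j$ that copies no ground term.
  \end{enumerate}
\end{definition}

Clause~(b) includes the case $s = t$. It allows a procedure to skip pairs that are already closed. No condition is imposed on the chosen orientations, other than that they give left-linear rules.

\begin{theorem}[completion without termination]
  \label{thm:completion}
  The union of a fair completion sequence $\calR_0 \subseteq \calR_1 \subseteq \cdots$ is confluent and has the same convertibility relation as $\calR_0$.
\end{theorem}
\begin{proof}
  The two sides of each new rule are already convertible, which gives the second claim. A critical peak of the union is a critical peak of some $\calR_i$. In case~(a), it is closed by a root step whose substitution is a renaming. So in both cases every term copied by a closing step contains a variable, and Theorem~\ref{thm:main} applies.
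\end{proof}

\subsection{The Remaining Case}

The proviso of Theorem~\ref{thm:main} cannot be removed merely by choosing a different marking.

\begin{example}
  \label{ex:limit}
  The system
  \[
    f(g(x),a,a) \to h(x,a), \qquad g(x) \to k(x), \qquad h(x,y) \to f(k(x),y,y)
  \]
  satisfies (L2). Its only non-trivial critical peak is closed by $h(x,a) \to f(k(x),a,a)$ and by no other parallel step. This step copies the constant $a$ to two positions outside the inner contractum $k(x)$. Hence, no marking is compatible. The system is nevertheless confluent, as it terminates.
\end{example}

\section{Conclusions \& Future Work}

Critical pair completion of left-linear systems yields confluence whether or not the result terminates. Beyond completion, critical peaks may be closed by parallel steps in either direction, provided that each copied term contains a tracer. Both results rest on one property: under a compatible marking, admissible reductions remain admissible when they are projected over an arbitrary step.

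The unrestricted conditions (L1)--(L3) are still open. It was known that a counterexample would have to be duplicating, non-terminating and overlapping~\cite{djk91}. By Theorem~\ref{thm:main}, it must also have a critical peak for which every closing parallel step copies a ground term built entirely from symbols that occur below the roots of left-hand sides. Such a step can place its copies where later steps inspect them, so the weight used here no longer has to decrease. A full solution must either control these copies or exploit them.

\end{document}
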